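\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\phi\varphi
\newcommand{\K}{\mathsf{k}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}

\begin{document}

\title[The Weyl algebra and Leavitt algebras]{A short proof that the Weyl algebra does not embed into $L_\K(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilich, Hazrat and Nam used $C^*$-algebras to prove that, in characteristic zero, the first Weyl algebra embeds unitally neither into a Steinberg algebra nor into a Leavitt algebra $L_\K(m,n)$. We deduce both statements from one numerical inequality, obtained by evaluating a linear functional on an expansion of $d!$ in the Weyl algebra. The proof needs no operator algebras and no groupoid model of the Leavitt algebras, and it also excludes non-unital embeddings.
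\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and integers $1\le m<n$. The Leavitt algebra $L_\K(m,n)$ is the unital $\K$-algebra generated by the entries of an $m\times n$ matrix $P=(p_{ij})$ and an $n\times m$ matrix $Q=(q_{ji})$, subject to
\begin{equation}\label{leavitt}
PQ=I_m,\qquad QP=I_n.
\end{equation}
It arose in Leavitt's study of rings without invariant basis number. It is simple when $m=1$ \cite{leavitt65}, and it is a domain when $m>1$ \cite{leavitt62,cohn}.

The algebra $L_\K(1,2)$ is the algebraic counterpart of the Cuntz algebra $\mathcal O_2$, which by Kirchberg's theorem contains every separable exact $C^*$-algebra. Brownlowe and S\o rensen showed that $L_\K(1,2)$ contains the Leavitt path algebra of every countable graph, and they asked whether some algebra of countable dimension fails to embed into it \cite[Theorem~4.1 and Question~4.7]{BS}.

In characteristic zero, Bilich, Hazrat and Nam found such an algebra, namely the first Weyl algebra
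\[
\mathbb A_\K=\K\langle x,y\rangle/\langle xy-yx-1\rangle .
\]
They proved that $\mathbb A_\K$ has no unital homomorphism to a unital Steinberg algebra, and that it does not embed into any $L_\K(m,n)$ \cite[Theorems~3.5 and~3.7]{BHN}. Their method is to transfer a solution of $xy-yx=1$ to a complex algebra and then to a $C^*$-algebra, where it contradicts the theorem of Wintner and Wielandt \cite{wintner,wielandt}. For Steinberg algebras, and through a groupoid model for $L_\K(1,n)$, this is the groupoid $C^*$-algebra. For $m>1$ it is a universal $C^*$-algebra of McClanahan.

In this note we give a shorter proof of both theorems (Theorems~\ref{steinberg} and~\ref{main}). All that is needed of the target algebra is a linear functional taking only the values $0$ and $1$ on a multiplicatively closed spanning set (Proposition~\ref{key}). For a Steinberg algebra, evaluation at a point is such a functional. For $L_\K(m,n)$, one is supplied by a bijection between two countable sets. We also obtain the converse statement in \cite[Theorem~3.5]{BHN}, on embeddings into $\mathbb A_\K$, from a comparison of degrees.

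The ingredients have earlier sources. Comparing $d!$ with an exponential by means of an iterated commutator is the idea behind the Kleinecke--Shirokov theorem \cite{kleinecke,shirokov}. The embedding of a field of coefficients into $\mathbb C$ is used in \cite{BHN}, and sums of absolute values of coefficients appear there in the form of a norm from \cite{SvW}. The action of $L_\K(m,n)$ by partial bijections is familiar; compare the $(m,n)$-dynamical systems of \cite{AEK}. The simplification comes from applying the functional before making any estimate. Only scalars then have to be moved into $\mathbb C$, and no algebra has to be normed or completed.

Throughout the rest of the note, $\K$ has characteristic zero, except in Remark~\ref{charp}. Homomorphisms need not be unital.

\section{An obstruction to the Heisenberg equation}

This section contains the only estimate in the note. We use the standard fact that a finitely generated field of characteristic zero embeds into $\mathbb C$. (Send a transcendence basis to algebraically independent complex numbers, and extend using that $\mathbb C$ is algebraically closed.)

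\begin{prop}\label{key}
Let $R$ be a $\K$-algebra spanned by a multiplicatively closed subset $S$, and let $\tau\colon R\to\K$ be a linear map with $\tau(S)\subseteq\{0,1\}$. Then $\tau(\phi(1))=0$ for every ring homomorphism $\phi\colon\mathbb A_\K\to R$.
\end{prop}

\begin{proof}
The derivation $D(z)=xz-zx$ of $\mathbb A_\K$ satisfies $D(y)=1$, so $D(y^d)=dy^{d-1}$. Hence
\begin{equation}\label{factorial}
D^d(y^d)=d!\qquad (d\ge1).
\end{equation}
When expanded, the left side is a signed sum of $2^d$ words, each having $d$ letters $x$ and $d$ letters $y$.

Put $c=\tau(\phi(1))$, and write $\phi(x)=\sum_i a_is_i$ and $\phi(y)=\sum_j b_jt_j$ as finite sums with $a_i,b_j\in\K$ and $s_i,t_j\in S$. Identify the field generated by $c$ and the $a_i,b_j$ with a subfield of $\mathbb C$, and set $a=\sum_i|a_i|$ and $b=\sum_j|b_j|$.

Let $w$ be one of the $2^d$ words. Multiplying out gives
\[
\tau(\phi(w))=\sum_{i_1,\dots,i_d,\,j_1,\dots,j_d} a_{i_1}\cdots a_{i_d}\,b_{j_1}\cdots b_{j_d}\,\varepsilon_{i_1,\dots,j_d},
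\]
where each $\varepsilon_{i_1,\dots,j_d}$ is the value of $\tau$ at an element of $S$, and so is $0$ or $1$. Thus $\tau(\phi(w))$ lies in our subfield and $|\tau(\phi(w))|\le a^db^d$. Applying $\tau\circ\phi$ to \eqref{factorial}, we get
\[
d!\,|c|\le(2ab)^d\qquad (d\ge1).
\]
Letting $d\to\infty$ gives $c=0$.
\end{proof}

\section{Non-embedding into Steinberg and Leavitt algebras}

We now apply Proposition~\ref{key}, first to Steinberg algebras (Theorem~\ref{steinberg}) and then to Leavitt algebras (Theorem~\ref{main}). The two applications are independent of each other.

Let $\mG$ be an ample groupoid, not necessarily Hausdorff. Its \emph{Steinberg algebra} $A_\K(\mG)$ is the space of functions $\mG\to\K$ spanned by the characteristic functions $1_U$ of the compact open bisections $U$, with convolution as product \cite{steinberg}. If $U$ and $V$ are compact open bisections, then so are $UV$ and $U^{-1}$, and
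\[
1_U1_V=1_{UV},\qquad UU^{-1}U=U.
\]
We also recall that the monomials $x^iy^j$ form a basis of $\mathbb A_\K$, and that the total degree satisfies $\deg(uv)=\deg u+\deg v$ for nonzero $u,v\in\mathbb A_\K$ \cite[Chapters~1 and~2]{coutinho}.

\begin{thm}\label{steinberg}
Let $\K$ be a field of characteristic zero and $\mG$ an ample groupoid.

$(1)$ Every ring homomorphism $\phi\colon\mathbb A_\K\to A_\K(\mG)$ is zero. In particular, $\mathbb A_\K$ has no unital homomorphism to a nonzero unital Steinberg algebra over $\K$.

$(2)$ Every $\K$-algebra homomorphism $\psi\colon A_\K(\mG)\to\mathbb A_\K$ has its image in $\K$. In particular, a nonzero Steinberg algebra that embeds into $\mathbb A_\K$ as a $\K$-algebra is isomorphic to $\K$.
\end{thm}

\begin{proof}
(1) Apply Proposition~\ref{key} with $S$ the set of all $1_U$ and $\tau$ the evaluation at $\gamma\in\mG$. It shows that the function $\phi(1)$ vanishes at every $\gamma$. So $\phi(1)=0$, and hence $\phi=0$.

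(2) The elements $u=\psi(1_U)$ and $v=\psi(1_{U^{-1}})$ satisfy $uvu=u$. If $u\neq0$, then $v\ne0$ and $2\deg u+\deg v=\deg u$, which forces $\deg u=0$. So $\psi(1_U)\in\K$ for all $U$, and the $1_U$ span $A_\K(\mG)$.
\end{proof}

We come to the main theorem, which answers the question of Brownlowe and S\o rensen in characteristic zero.

\begin{thm}\label{main}
Let $\K$ be a field of characteristic zero and $1\le m<n$. Every ring homomorphism $\phi\colon\mathbb A_\K\to L_\K(m,n)$ is zero. In particular, $\mathbb A_\K$ does not embed into $L_\K(m,n)$.
\end{thm}

\begin{proof}
Let $V$ be a $\K$-vector space with a countably infinite basis $\mB$. The bases of $V^n$ and $V^m$ induced by $\mB$ are both countably infinite, so a bijection between them gives mutually inverse linear maps $V^n\to V^m$ and $V^m\to V^n$. Written as block matrices over $\operatorname{End}_\K(V)$, these maps satisfy \eqref{leavitt}. They therefore define a unital homomorphism
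\[
\rho\colon L_\K(m,n)\longrightarrow\operatorname{End}_\K(V).
\]

Let $S$ be the multiplicative monoid generated by the $p_{ij}$ and $q_{ji}$; it spans $L_\K(m,n)$. Each block of the two matrices maps $\mB$ into $\mB\cup\{0\}$, and hence so does $\rho(s)$ for every $s\in S$. Proposition~\ref{key} therefore applies to each matrix entry of $\rho$ with respect to $\mB$, and it gives $\rho(\phi(1))=0$. In particular $\phi(1)\ne1$, which settles the unital case.

For the general case we use the two classical facts recalled after \eqref{leavitt}. If $m=1$, the algebra is simple, so $\rho$ is injective. If $m>1$, it is a domain, so its only idempotent other than $1$ is $0$. Either way $\phi(1)=0$, and so $\phi=0$.
\end{proof}

\begin{rem}\label{charp}
Theorem~\ref{steinberg}(1) fails in characteristic $p>0$. Differentiation and multiplication by $t$ on $\K[t]/(t^p)$ solve $xy-yx=1$ in $\mathbb M_p(\K)$, which is the Steinberg algebra of the pair groupoid on $p$ points.
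\end{rem}

\end{document}
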